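\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Seff}{\mathbf{S}^{\mathrm{eff}}}
\newcommand{\Sp}{\mathbf{S}'}
\newcommand{\Ctw}{\mathbb{C}_{\mathrm{twistor}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gl}{gl}

\title{\textbf{The quantum master equation for Hodge correlators:\\ a short proof and a correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

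\begin{document}
\maketitle

\begin{abstract}
Kodani and Terashima extended Goncharov's Hodge correlator twistor connection to graphs with loops and asserted a quantum master equation for it. We compute the left-hand side of that equation by a short residue argument. All loop integrals vanish, and the result is an explicit series of wheel graphs weighted by odd zeta values. This series is nonzero already for the projective line with three marked points, so the equation is false as printed. It holds for every family and genus modulo these wheels, which are central, or after adding an explicit counterterm.
\end{abstract}

\tableofcontents

\section{Introduction}

To a family $X\to B$ of compact Riemann surfaces with marked points, Goncharov attached integrals of Green functions indexed by trivalent trees, the Hodge correlators \cite{Gon19}. They are the coefficients of a connection on $B\times\bC^2$. This connection is flat over the twistor line $\Ctw=\{(1-u,u)\}$ \cite[Theorem 7.8]{Gon19}, and it describes the variation of real mixed Hodge structures on the fundamental groups of the punctured fibres.

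Kodani and Terashima \cite{KT} allowed the graphs to have loops. They obtained an effective action $\Seff$ with values in a DG Lie algebra $(\fg,[-,-],\delta)$ of uni-trivalent graphs. Their main theorem \cite[Theorem 5.3.16]{KT} makes two assertions. The first is that $\Seff$ is a $\bC^\times\times\bC^\times$-equivariant real connection $1$-form. The second is that its restriction $\Sp$ to $B\times\Ctw$ satisfies the quantum master equation
\begin{equation}\label{eq:KT}
d\Sp+\tfrac12[\Sp,\Sp]+\hbar\,\delta\Sp=0 .
\end{equation}
Their argument takes place on the real compactification of Axelrod--Singer, to which the propagator does not extend. It removes a collar and studies limits at principal, hidden and infinite faces.

In this article we compute the left-hand side of \eqref{eq:KT} by a much shorter argument. The answer is not zero, so \emph{the second assertion is false as printed}. We prove the first assertion as it stands, and the following corrected form of the second, for every family and genus (Theorem \ref{thm:main}):
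\begin{equation}\label{eq:main}
d\Sp+\tfrac12[\Sp,\Sp]+\hbar\,\delta\Sp
=\hbar\sum_{n=3,5,7,\dots}\frac{\zeta(n)}{n\,(2\pi i)^n}\,\mu_n(u)\,du\cdot\fw_n .
\end{equation}
Here $\fw_n\in\fg$ is an explicit combination of wheels with $n$ spokes, defined in \eqref{eq:wheel}, and
\[
\mu_n(u)=(2n-1)\binom{2n-2}{n-1}\bigl(u(1-u)\bigr)^{n-1},\qquad \int_0^1\mu_n(u)\,du=1 .
\]
In particular \eqref{eq:KT} is correct on each slice $u=\mathrm{const}$. Both assertions hold verbatim in the quotient of $\fg$ by the central elements $\fw_n$, and \eqref{eq:KT} holds in $\fg$ itself after adding a counterterm (Corollary \ref{cor:repair}). Some such change is unavoidable: for $\mathbb P^1$ with three marked points, no choice of the one-loop term makes both assertions true (Proposition \ref{prop:counter}).

The proof rests on two elementary lemmas. On a complex normal crossing compactification, the singularities of a graph integrand lie in separate variables. Convergence and Stokes' formula therefore reduce to the Poincar\'e--Lelong formula in one variable (Lemma \ref{lem:res}). Next, an integral of degree zero that contains a propagator is the integral of an exact current, so it vanishes (Lemma \ref{lem:exact}). This second lemma kills all loop terms of $\Seff$. Together with a count of edges, it also kills every multiple collision except one, in which the cycle of a one-loop graph falls onto a marked point. That collision produces the right-hand side of \eqref{eq:main}. We use no collars or boundary limits, and no result of \cite{KT} beyond its definitions. Goncharov's flatness theorem is reproved along the way.

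The analytic ideas have precedents. Lemma \ref{lem:exact} adapts Kontsevich's proof of his vanishing lemma \cite[\S 6.6]{Kon03}. Lemma \ref{lem:res} is in the spirit of \cite[Theorem 2.4]{Gon05}, and is a counterpart for currents of the regularized Stokes formula of \cite{ARTW}. The local integrals at a collision are, up to normalization, the graph weights of Rossi--Willwacher \cite{RW}. It is known that wheel weights give zeta values, and our evaluation resembles Merkulov's for a related propagator \cite[Appendix 1]{Mer}. Vanishing results for loop graphs on surfaces, with other propagators, appear in \cite{CIW}. Finally, the right-hand side of \eqref{eq:main} has the shape of the Duflo term in the Kashiwara--Vergne problem \cite{AKKN}, which Hain has related to Hodge theory \cite{Hai}. We do not use this analogy.

Section \ref{sec:review} recalls the definitions. Section \ref{sec:log} contains the two lemmas, the compactification and the wheel integral. Section \ref{sec:qme} proves the main theorem. Section \ref{sec:prop} treats the counterterm and the counterexample.

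\subsection*{Notation}
We put $i=\sqrt{-1}$ and $\lambda(f)=\frac1{2\pi i}\log|f|^2$, so that $\bar\partial\partial\lambda(t)=\delta_{t=0}$ on $\bC$. Forms are polynomial in the twistor variables and their differentials, and $d$ is the total differential. The fibre power of $X$ over $B$ indexed by a finite set $V$ is $X^V_B$. Integration along fibres is written $\int_{M/B}$. All fibres are complex, so it introduces no signs.

\section{Review of the effective action}\label{sec:review}

\subsection{Green functions}

Let $X\to B$ be a proper holomorphic submersion whose fibres $X_b$ are connected curves of genus $g\ge0$. Fix a set $S=\{s_0\}\sqcup S^*$ of disjoint holomorphic sections and a nowhere vanishing holomorphic section $v$ of $s_0^*T_{X/B}$. Our statements are local on $B$. We therefore trivialize $H=H_1(X_b;\bC)$ by the Gauss--Manin connection and fix an integral symplectic basis $\cB=\{p_j,q_j\}$, with $\langle p_j,q_j\rangle=1$.

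The differential of the Abel--Jacobi map $x\mapsto x-s_0$ to the real torus $H_1(X_b;\bR/\mathbb Z)$ is a closed real $1$-form $\nu=\sum_{h\in\cB}\alpha_h\otimes h$ on $X$. The forms $\alpha_h$ are harmonic on the fibres and satisfy
\[
s_0^*\alpha_h=0,\qquad \int_{X_b}\alpha_h\wedge\alpha_{h'}=\langle h,h'\rangle .
\]
Since the Abel--Jacobi map is holomorphic, $\nu^{1,0}$ has values in $H^{-1,0}$ and $\nu^{0,1}$ has values in $H^{0,-1}$.

The Green function \cite[\S7.1]{Gon19}, \cite[\S5.3.1]{KT} is the symmetric, purely imaginary solution on $X\times_BX$ of
\begin{equation}\label{eq:green}
\bar\partial\partial G=\delta_{x=y}-\delta_{x=s_0}-\delta_{y=s_0}
+\sum_{h,h'\in\cB}\langle h,h'\rangle\,\alpha_h(x)\wedge\alpha_{h'}(y).
\end{equation}
The constant in the last term is forced, because the right-hand side must be exact on the fibres. One normalizes $G$ by $G(x,y)+\lambda(t(x))\to0$ as $x\to s_0$, where $t$ is a fibre coordinate vanishing on $s_0$ with $dt(v)=1$. By elliptic regularity, $G$ is smooth off the three divisors and has the following form near them.
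\begin{enumerate}
\item[(G1)] Near the diagonal and away from $s_0$, the difference $G-\lambda(t(x)-t(y))$ is smooth, for any fibre coordinate $t$.
\item[(G2)] Near $x=s_0\neq y$, the difference $G-\lambda(1/t(x))$ is smooth. Near $x=y=s_0$, the difference $G-\lambda(1/t(x)-1/t(y))$ is smooth. Both differences vanish on $x=s_0$.
\end{enumerate}

For a function $F$ and $(z,w)\in\bC^2$, put
\[
\D F=w\,\partial F-z\,\bar\partial F+F\,(z\,dw-w\,dz),\qquad \theta(f)=\D\lambda(f).
\]
The \emph{propagator} is $\D G$. On the twistor line $(z,w)=(1-u,u)$ we have $z\,dw-w\,dz=du$ and $d\D F=\bar\partial\partial F$.

\subsection{The graph Lie algebra}

Univalent vertices of a graph are called \emph{ends}, and the edges at them \emph{legs}. The other vertices are \emph{internal}, as are the edges between them. An \emph{orientation} is an ordering of the edges up to even permutations, written as a wedge product. The number of loops is $l(\Gamma)$. Automorphisms are permutations of half-edges.

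The space $\fg$ of \cite[\S\S4.4--4.5]{KT} is spanned by connected oriented uni-trivalent graphs whose ends are decorated multilinearly by $H\oplus\bigoplus_{s\in S^*}\bC\x_s$. It is completed with respect to the numbers of ends and loops. The relations are as follows.
\begin{itemize}
\item Reversing the orientation changes the sign. In particular, a graph vanishes if it has a double edge, or two equally decorated legs at one vertex.
\item (IHX) The three ways of expanding a four-valent vertex into an edge sum to zero, the new edge being placed first.
\item Graphs with a self-loop vanish, and so does a single edge with both ends decorated by the same $\x_s$.
\end{itemize}
We omit single edges with both ends in $H$. They have coefficient zero in $\Seff$ and are never produced by the operations below.

Let $y,y'$ be two ends of a possibly disconnected graph $\Gamma$, with legs $e,e'$, and let $\Gamma$ be oriented by $e\wedge e'\wedge o$. Their \emph{gluing} $\gl_{y,y'}\Gamma$ is zero except in two cases.
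\begin{itemize}
\item If the decorations are $h,h'\in H$, fuse $e$ and $e'$ into one edge $E$, orient by $E\wedge o$, and multiply by $-\langle h,h'\rangle$.
\item If both decorations are $\x_s$, join $y$ and $y'$ into a new vertex with a new leg $E$ decorated by $\x_s$, orient by $E\wedge e\wedge e'\wedge o$, and multiply by $-1$.
\end{itemize}
Gluing is symmetric in $y,y'$. The differential and the bracket are
\[
\delta\Gamma=\sum_{\{y,y'\}}\gl_{y,y'}\Gamma,\qquad
[\Gamma_1,\Gamma_2]=\sum_{y\in\Gamma_1,\ y'\in\Gamma_2}\gl_{y,y'}(\Gamma_1\sqcup\Gamma_2),
\]
and $[Z_1\Gamma_1,Z_2\Gamma_2]=Z_1\wedge Z_2\,[\Gamma_1,\Gamma_2]$ for forms $Z_1,Z_2$. The two minus signs are conventions, chosen to give the tree-level equation the sign in \eqref{eq:KT}. The counterexample does not depend on them (Remark \ref{rem:check}).

The \emph{wheel} $W_n$, $n\ge3$, is a cycle of length $n$ with one leg, or \emph{spoke}, at each vertex. We orient it by $\bigwedge_{j=1}^n(\text{spoke at }j)\wedge(\text{edge from }j\text{ to }j+1)$, and write $W_n(\x)$ when every spoke is decorated by $\x$. A spoke may also end in a \emph{fork} $Y(h,h')$, that is, a vertex with two further legs decorated by $h,h'$ and appended to the orientation in this order. Expanding multilinearly, we put
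\begin{equation}\label{eq:wheel}
\x_\infty=\sum_{s\in S^*}\x_s+\sum_{j=1}^gY(p_j,q_j),\qquad
\fw_n=W_n(\x_\infty)-\sum_{s\in S^*}W_n(\x_s).
\end{equation}

\subsection{The effective action}

A \emph{labelled} graph has its ends labelled by $S^*\sqcup\cB$. Reading the label $s$ as $\x_s$ gives its class $[\Gamma]\in\fg$. A connected uni-trivalent labelled graph is \emph{admissible} unless it is one of the graphs declared above to be zero or omitted.

Let $V$ be the set of internal vertices of an oriented labelled graph $\Gamma$. Place a point $x_a\in X$ at each $a\in V$, and the section $s$ at each end labelled $s$. A leg labelled $h\in\cB$ is \emph{special}, and carries $\alpha_h$ evaluated at its other vertex. Every other edge is a \emph{propagator edge}, and carries $\D G$ evaluated at its two vertices. Let $\omega_\Gamma$ be the product of these $1$-forms in the order of the orientation, and put
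\[
Z_\Gamma=\int_{X^V_B/B}\omega_\Gamma,\qquad
\Seff=\sum_{\Gamma\ \text{admissible}}\frac{\hbar^{l(\Gamma)}}{|\Aut\Gamma|}\,Z_\Gamma\,[\Gamma].
\]
The same formula defines $Z_\Gamma$ for disconnected graphs and for other valences. The degree of $Z_\Gamma$ is the number of edges minus $2|V|$, which is $1-l(\Gamma)$ for admissible $\Gamma$.

Give $z,dz$ the Hodge type $(1,0)$, give $w,dw$ the type $(0,1)$, and give $\x_s$ the type $(-1,-1)$. Forms on $B$ and elements of $H$ have their usual types. The tree part of $\Seff$ is twisted by $\bR(-1)=H^2(X_b;\bR)$. We trivialize this line by the orientation class, so the twist only adds $(1,1)$ to the type. \emph{Equivariant} means of total type $(0,0)$. \emph{Real} means fixed by the antilinear involution that conjugates forms on $B$ and elements of $H$, fixes each $\x_s$, and exchanges $z$ and $w$.

\section{Logarithmic functions and configuration spaces}\label{sec:log}

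\subsection{Two lemmas}

Let $M\to B$ be a proper holomorphic submersion with fibres of dimension $N$. Let $D=\bigcup D_a$ be a relative simple normal crossing divisor, so that locally $D=\{t_1\cdots t_k=0\}$ in fibre coordinates $t_1,\dots,t_N$. We call a function \emph{logarithmic} if it is locally a smooth function plus an integer combination of $\lambda(t_1),\dots,\lambda(t_k)$. Consider a form
\[
\omega=\D G_1\wedge\dots\wedge\D G_r\wedge\beta,\qquad G_j\text{ logarithmic},\quad\beta\text{ smooth}.
\]
Near a general point of $D_a$, write $\omega=\theta(t_a)\wedge\omega_1+\omega_2$ with $\omega_1,\omega_2$ smooth, and put $\Res_a\omega=\omega_1|_{D_a}$.

\begin{lemma}\label{lem:res}
The integral $\int_{M/B}\omega$ converges absolutely and is smooth on $B$. On the twistor line,
\[
d\int_{M/B}\omega=\int_{M/B}d\omega+\sum_a\int_{D_a/B}\Res_a\omega ,
\]
where $d\omega$ is computed pointwise off $D$. The integrals on the right also converge absolutely.
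\end{lemma}

\begin{proof}
Since $\theta(t_a)\wedge\theta(t_a)=0$, the form $\omega$ is locally a sum of terms
\[
\theta(t_{a_1})\wedge\dots\wedge\theta(t_{a_m})\wedge(\text{smooth form})
\]
with \emph{distinct} indices $a_1,\dots,a_m$. The singular factor is a combination of tensor products of locally integrable forms in one variable, and does not depend on the point of $B$. This gives convergence and smoothness.

The Leibniz rule holds for tensor products of currents and for multiplication by smooth forms. On the twistor line, $d\theta(t)=\delta_{t=0}$. Hence the differential of the current $\omega$ is $d\omega+\sum_a\delta_{D_a}\wedge\Res_a\omega$, which also shows that $\Res_a\omega$ is independent of choices. Now push forward to $B$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $B$ be a point.
\begin{enumerate}[(1)]
\item If $r\ge1$, if $\beta$ is a closed form of pure type on $M$, and if $\omega$ has degree $2N$, then $\int_M\omega=0$.
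\item For logarithmic functions $G_0,\dots,G_{2N}$,
\[
\int_M\D G_0\wedge\dots\wedge\D G_{2N}=(2N+1)(-zw)^N(z\,dw-w\,dz)\int_MG_0\,dG_1\wedge\dots\wedge dG_{2N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Any form built from smooth forms, the $G_j$ and the $dG_j$ is locally a sum of smooth forms times tensor products of one-variable forms $\lambda^m$ and $\lambda^m d\lambda$. These are locally integrable, and their differentials as currents equal their pointwise differentials. So Stokes' formula holds for such forms with no residue term.

(1) Let $\beta$ have type $(k,k')$. Only the component of $\omega$ of type $(N,N)$ on $M$ contributes. It equals $w^{N-k}(-z)^{N-k'}$ times the exact form $dG_1\wedge\dots\wedge dG_r\wedge\beta$.

(2) Counting types in the same way, the left-hand side is $(-zw)^N(z\,dw-w\,dz)$ times $\sum_j(-1)^j\int_M G_j\bigwedge_{k\ne j}dG_k$. Stokes' formula for $G_0G_j\bigwedge_{k\neq0,j}dG_k$ shows that the $j$-th term equals the $0$-th.
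\end{proof}

\subsection{Compactification of configuration spaces}\label{ss:FM}

We use the complex compactification of Fulton--MacPherson \cite{FM}, in the form given by \cite[Theorems 1.2 and 1.3]{Li}. For $I\subset V\sqcup S$ with $|I|\ge2$ and $|I\cap S|\le1$, let $\Delta_I\subset X^V_B$ be the locus where the points of $I$ coincide. Let $\Delta_I^\circ$ be its open part where there is no further coincidence. Blow up the $\Delta_I$ in order of increasing dimension; equivalently, blow up the product of their ideals. The result $M$ has the following properties.
\begin{itemize}
\item The map $M\to B$ is a proper submersion. The preimage of $\bigcup\Delta_I$ is a relative simple normal crossing divisor with one component $D_I$ for each $I$.
\item A dense open part of $D_I$ is $F_I\times\Delta_I^\circ$. Here $F_I$ is the space of distinct points $(\xi_a)_{a\in I}$ of $\bC$ modulo affine transformations. Near this part we have $t(x_a)=\tau+\varepsilon\xi_a$ for $a\in I$ and $D_I=\{\varepsilon=0\}$, where $t$ is a fibre coordinate and two of the $\xi_a$ are normalized to $0$ and $1$.
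\end{itemize}
The cited theorems apply in families because, in fibre coordinates, the $\Delta_I$ form the product of an open subset of $B$ with a fixed arrangement of diagonals. The space $F_I=\mathcal M_{0,|I|+1}$ has dimension $|I|-2$ and has the normal crossing compactification $\overline{\mathcal M}_{0,|I|+1}$. If $f$ is a ratio of differences of the $\xi_a$, then $\lambda(f)$ is logarithmic there.

\subsection{The wheel integral}

For $n\ge3$, with $x_{n+1}=1$, define a $1$-form on the twistor line by
\[
\kappa_n=\int_{\bC^{n-1}}\theta(1-x_2)\wedge\bigwedge_{j=2}^n\theta(x_j)\wedge\theta(x_j-x_{j+1}).
\]

\begin{proposition}\label{prop:wheel}
We have $\kappa_n=0$ for $n$ even, and $\kappa_n=-\dfrac{2\zeta(n)}{(2\pi i)^n}\,\mu_n(u)\,du$ for $n$ odd.
\end{proposition}

\begin{proof}
Put $k=n-1$ and $t_j=x_{j+1}/x_{j+2}$ for $1\le j\le k$. The form $\theta(x_{j+2})$ is either zero or a later factor of the integrand. So we may successively replace $\theta(x_{j+1})\wedge\theta(x_{j+1}-x_{j+2})$ by $\theta(t_j)\wedge\theta(1-t_j)$. Lemma \ref{lem:exact}(2) then gives
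\begin{gather*}
\kappa_n=\frac{(2k+1)(-u(1-u))^k\,du}{(2\pi i)^{2k+1}}\,J,\\
J=\int\log|1-t_1\cdots t_k|^2\bigwedge_{j=1}^kd\log|t_j|^2\wedge d\log|1-t_j|^2 .
\end{gather*}
For $t=e^{a+i\varphi}$ with $a\neq0$, we have
\begin{align*}
\log|1-t|^2&=2\max(a,0)-2\sum_{m\ge1}\frac{e^{-m|a|}}m\cos m\varphi,\\
d\log|t|^2\wedge d\log|1-t|^2&=4\sum_{m\ge1}e^{-m|a|}\sin m\varphi\;da\wedge d\varphi .
\end{align*}
For almost all $(a_1,\dots,a_k)$, the $k+1$ series in $J$ converge uniformly in the angles. Integration over the angles keeps only the terms with the same $m$ in every series, and
$\int\cos(m\sum\varphi_j)\prod\sin m\varphi_j\,d\varphi=\operatorname{Re}\,(\pi i)^k$. Therefore
\[
J=-2\cdot4^k\operatorname{Re}\,(\pi i)^k\sum_{m\ge1}\frac1m\int_{\bR^k}e^{-m(|a_1|+\dots+|a_k|+|a_1+\dots+a_k|)}\,da .
\]
The last integral is $m^{-k}$ times the value at $0$ of the $(k+1)$-fold convolution of $e^{-|a|}$. By Fourier inversion, this value is
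$\frac1{2\pi}\int_\bR\bigl(\frac2{1+y^2}\bigr)^{k+1}dy=2^{-k}\binom{2k}k$.
So $J=-2\binom{2k}k\zeta(n)\operatorname{Re}\,(2\pi i)^k$, and the formula follows.
\end{proof}

\section{The quantum master equation and its anomaly}\label{sec:qme}

\subsection{Vanishing of the loop terms}

By (G1) and (G2), the Green function of each propagator edge is logarithmic on the space $M$ of Section \ref{ss:FM}. By Lemma \ref{lem:res}, every $Z_\Gamma$ converges absolutely and is smooth.

\begin{proposition}\label{prop:loops}
If $Z_\Gamma$ has degree zero and $\Gamma$ has a propagator edge, then $Z_\Gamma=0$. In particular, $Z_\Gamma=0$ for every admissible graph with $l(\Gamma)\ge1$.
\end{proposition}

\begin{proof}
A form of degree zero is computed fibre by fibre. On a fibre, the special legs contribute a sum of products of holomorphic and antiholomorphic $1$-forms. These products are closed and of pure type, so Lemma \ref{lem:exact}(1) applies. This covers $l(\Gamma)=1$. For $l(\Gamma)\geq2$, the degree is negative.
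\end{proof}

\subsection{The differential of a graph integral}

Let $\Gamma$ be admissible and oriented by $E\wedge o$. We use three operations on $E$.
\begin{itemize}
\item If $E$ is a propagator edge, $\Gamma_{E;h,h'}$ is obtained by cutting $E$ into legs $e,e'$ labelled $h,h'$. It is oriented by $e\wedge e'\wedge o$.
\item If $E$ joins an internal vertex to an end labelled $s\in S^*$, then $\Gamma_E$ is obtained by deleting $E$ and splitting that vertex into two ends labelled $s$. It is oriented by $o$.
\item If $E$ is internal, $\Gamma/E$ is its contraction, oriented by $o$.
\end{itemize}
A one-loop graph is a wheel $W_n$ whose spokes continue into rooted trees $R_1,\dots,R_n$. We orient it by the orientation of $W_n$ followed by the remaining edges of each $R_j$, which are even in number. Define
\[
A_\Gamma=\kappa_n\Bigl(\sum_{s\in S^*}\prod_{j=1}^nm_s(R_j)-\prod_{j=1}^nm_\infty(R_j)\Bigr).
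\]
Here $m_s(R)=m_\infty(R)=1$ if $R$ is a single leg labelled $s\in S^*$, and $m_\infty(Y(h,h'))=\langle h,h'\rangle$. All other values of $m_s$ and $m_\infty$ are zero. For a tree, put $A_\Gamma=0$.

\begin{proposition}\label{prop:key}
For admissible $\Gamma$ with $l(\Gamma)\le1$, we have on the twistor line
\begin{equation}\label{eq:key}
dZ_\Gamma=\sum_{E}\sum_{h,h'\in\cB}\langle h,h'\rangle Z_{\Gamma_{E;h,h'}}+\sum_EZ_{\Gamma_E}+\sum_EZ_{\Gamma/E}+A_\Gamma ,
\end{equation}
where each sum runs over the edges for which the operation is defined.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:res}. By \eqref{eq:green}, the term $\int d\omega_\Gamma$ is the first sum. It remains to integrate the residue over each $D_I$. If $s_0\in I$ and a vertex of $I$ lies on a special leg, the residue vanishes because $s_0^*\alpha_h=0$. We discard such $I$.

\smallskip\noindent\emph{Step 1: the residue factorizes.}
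Let $G_1,\dots,G_r$ be the Green functions of the edges that are singular along $D_I$, and place these edges first. We may assume $r\ge1$.

If $s_0\notin I$, these are the edges with both points in $I$. Put $\sigma=1$, and $\ell_j=\xi_a-\xi_{a'}$ for the edge joining $a$ to $a'$.

If $s_0\in I$, these are the edges with at least one point in $I$. Put $\sigma=-1$. Normalize $\xi_{s_0}=0$ and replace the other $\xi_a$ by their inverses, which is an automorphism of $F_I$. Put $\ell_j=\xi_a-\xi_{a'}$ for an edge inside $I$, and $\ell_j=\xi_a$ for an edge leaving $I$ at $a$.

In both cases, (G1) and (G2) give
\[
G_j=\sigma\lambda(\varepsilon)+\lambda(\ell_j)+(\text{smooth}),
\]
and the smooth terms all have the \emph{same} restriction to $D_I$. Since
$\bigwedge_j\D G_j=\D G_1\wedge\bigwedge_{j\ge2}\D(G_j-G_1)$, the contribution of $D_I$ is
\[
\sigma\,c_I\int_{\Delta_I/B}\omega',\qquad c_I=\int_{F_I}\bigwedge_{j=2}^r\theta(\ell_j/\ell_1),
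\]
where $\omega'$ is the product of the forms of the remaining edges. The factor $c_I$ is a form on the $u$-line of degree $r-2|I|+3$. It can be nonzero only in degree $0$ or $1$.

\smallskip\noindent\emph{Step 2: degree zero.}
By Lemma \ref{lem:exact}(1), $c_I=0$ unless $r=1$ and $|I|=2$, and then $c_I=1$. A set $I=\{a,s_0\}$ has $r=3$. So $I$ consists of the two points of a leg labelled by $S^*$, or of an internal edge. These give the second and third sums in \eqref{eq:key}.

\smallskip\noindent\emph{Step 3: degree one.}
Now $r=2|I|-2$. Let $n=|I\cap V|$, and let $e$ be the number of edges joining two vertices of $I\cap V$. Since $l(\Gamma)\le1$, we have $e\le n$. There are three cases.

(a) Suppose $I\subset V$. Then $e=r=2n-2$ forces $n=e=2$. This is a double edge, which is excluded.

(b) Suppose $I$ contains $s\in S^*$. Each vertex has at most one leg labelled $s$, so $2n=r\le e+n\le2n$. Thus $e=n$ and every vertex of $I\cap V$ has such a leg. Each of these vertices then lies on at most two of the $e$ edges, hence on exactly two. So $\Gamma$ is the wheel with all spokes labelled $s$, and the contribution is $c_I=\kappa_n$.

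(c) Suppose $s_0\in I$. Then $2n=r=3n-e$, so $e=n$. If two edges leave $I$ at the same vertex, two of the $\ell_j$ coincide and $c_I=0$. Otherwise each vertex of $I\cap V$ lies on at least two of the $e$ edges, hence on exactly two. So $I\cap V$ is the cycle of $\Gamma$, and $c_I=\kappa_n$.

In this last case, $\int\omega'$ is the product of the integrals of the trees $R_j$ with their spokes deleted. A single leg labelled by $S^*$ gives the factor $1$. A tree with $k\ge1$ internal vertices has $2k$ remaining edges, so its integral has degree zero. By Proposition \ref{prop:loops}, it vanishes unless all these edges are special. Then the tree is a fork $Y(h,h')$, with integral $\langle h,h'\rangle$. The contribution is therefore $-\kappa_n\prod_jm_\infty(R_j)$.

Cases (b) and (c) together give $A_\Gamma$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(1)]
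\item The effective action $\Seff$ is a smooth, $\bC^\times\times\bC^\times$-equivariant, real $1$-form on $B\times\bC^2$ with values in $\fg$. It is equal to its tree part.
\item Its restriction $\Sp$ to $B\times\Ctw$ satisfies \eqref{eq:main}. Equivalently,
\[
d\Sp+\tfrac12[\Sp,\Sp]=0,\qquad
\delta\Sp=\sum_{n=3,5,7,\dots}\frac{\zeta(n)}{n\,(2\pi i)^n}\,\mu_n(u)\,du\cdot\fw_n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:loops}, only trees contribute, and their coefficients are smooth $1$-forms. After summing over labels, each special leg carries $\nu$, so $\Seff$ does not depend on $\cB$. It is real because $\nu$ and $\D G$ are real.

Both $\nu$ and $\D G\otimes\x_s$ have type $(0,0)$, so the legs contribute nothing to the type. Each internal edge contributes $(1,1)$, and integration over each internal vertex contributes $(-1,-1)$. A tree with internal vertices therefore has type $(-1,-1)$. So do the single-edge terms $\D G(s,s')\,\x_s\x_{s'}$ and $s^*\nu\,\x_s$. The Tate twist brings the type to $(0,0)$.

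(2) Multiply \eqref{eq:key} by $\hbar^{l(\Gamma)}[\Gamma]/|\Aut\Gamma|$ and sum over admissible $\Gamma$ with $l(\Gamma)\le1$. The left-hand side becomes $d\Sp$. By the orbit--stabilizer formula, each term on the right becomes a sum over isomorphism classes of marked graphs, weighted by the inverse orders of their automorphism groups. We may therefore replace a marked graph by any equivalent datum. Inadmissible graphs arising in this way do not matter: a glued or expanded one has class zero, and a cut one has a repeated factor in its integrand.

A graph with a marked internal edge is the same as a graph with one four-valent vertex and a choice of one of its three expansions. The integral $Z_{\Gamma/E}$ does not depend on that choice. Hence the third sum vanishes by IHX.

A term of the first or second sum is the same as a graph $\Gamma'$, with one or two components, and a pair of ends $\{y,y'\}$ whose gluing is connected. Apart from the power of $\hbar$, its value is $-Z_{\Gamma'}\gl_{y,y'}\Gamma'$. Only forests $\Gamma'$ contribute, by Proposition \ref{prop:loops}. Those with one component give $-\hbar\,\delta\Sp$. Those with two give $-\frac12[\Sp,\Sp]$.

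Finally, a one-loop graph with a cycle of length $n$ has $2n$ choices of a starting vertex and a direction on the cycle. With such a choice it is the same as a sequence $(R_1,\dots,R_n)$. Moreover $\sum_Rm_s(R)R=\x_s$ and $\sum_Rm_\infty(R)R=\x_\infty$, and the trees occurring here have no automorphisms. The terms $A_\Gamma$ therefore sum to $-\hbar\sum_{n\ge3}\frac{\kappa_n}{2n}\fw_n$. Proposition \ref{prop:wheel} now gives \eqref{eq:main}.
\end{proof}

\section{Some properties of the anomaly}\label{sec:prop}

\subsection{Restoring the quantum master equation}

\begin{lemma}\label{lem:central}
The elements $W_n(\x_s)$ and $W_n(\x_\infty)$ are central in $\fg$ and are killed by $\delta$.
\end{lemma}

\begin{proof}
We first recall the usual sliding argument. Let $\Gamma$ be a connected graph, and let $f$ be a leg, of $\Gamma$ or of another graph, whose end is left loose. For each half-edge of $\Gamma$, attach the loose end to a new vertex on that half-edge. Place first the short segment between the new vertex and the vertex of the half-edge.

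The two halves of an edge give opposite results. The three half-edges at an internal vertex give a sum that vanishes by IHX. If $f$ belongs to $\Gamma$, we skip its loose half, and its other half gives a self-loop. Writing $\Gamma\lhd_yf$ for the term at an end $y$, we conclude that
\begin{equation}\label{eq:slide}
\sum_y\Gamma\lhd_yf=0,
\end{equation}
where $y$ runs over the ends of $\Gamma$ other than the loose one.

If $f$ and $y$ are both decorated by $\x_s$, their gluing is $-\Gamma\lhd_yf$ by definition. If $f$ is decorated by $\x_\infty$, the sum of the gluings of $y$ with all the ends coming from $\x_\infty$ is again $-\Gamma\lhd_yf$, whatever the decoration of $y$. For $y$ decorated by $\x_s$, this is the previous case. For $y$ decorated by $h\in H$, gluing to the two legs of each fork gives $\Gamma\lhd_yf$ with the new decoration
\[
\sum_j\bigl(\langle q_j,h\rangle p_j-\langle p_j,h\rangle q_j\bigr)=-h .
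\]

Now apply \eqref{eq:slide}. Sliding each spoke over $\Gamma$ gives $[\Gamma,W_n(\x_\infty)]=0$. Sliding each $\x_s$-leg of $\Gamma$ over the wheel gives $[\Gamma,W_n(\x_s)]=0$. Sliding each spoke over the rest of its own wheel gives $2\,\delta W_n(\x)=0$ for $\x=\x_s$ or $\x_\infty$, since the two legs of one fork glue to a self-loop.
\end{proof}

\begin{corollary}\label{cor:repair}
\begin{enumerate}[(1)]
\item The closed span $\mathfrak n$ of $\fw_3,\fw_5,\dots$ is a central DG ideal. Both assertions of \cite[Theorem 5.3.16]{KT} hold for the image of $\Seff$ in $\fg/\mathfrak n$.
\item The quantum master equation \eqref{eq:KT} holds in $\fg$ for the real element
\[
\widetilde{\mathbf S}=\Sp-\hbar\sum_{n=3,5,7,\dots}\frac{\zeta(n)}{n\,(2\pi i)^n}\Bigl(\int_{1/2}^u\mu_n\Bigr)\,\fw_n ,
\]
which agrees with $\Sp$ at $u=\frac12$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each $\fw_n$ is real, has type $(-n,-n)$, and does not depend on the symplectic basis, so it is flat over $B$. The real involution sends $u$ to $1-u$. For odd $n$ it thus changes the signs of both $(2\pi i)^{-n}$ and $\int_{1/2}^u\mu_n$. Everything else follows from Theorem \ref{thm:main} and Lemma \ref{lem:central}.
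\end{proof}

\subsection{A counterexample to the uncorrected equation}

\begin{proposition}\label{prop:counter}
\begin{enumerate}[(1)]
\item If $|S^*|\ge2$, then $\fw_3\ne0$, and \eqref{eq:KT} fails.
\item Let $B$ be a point, $X=\mathbb P^1$, $s_0=\infty$ and $S^*=\{0,1\}$. Then \eqref{eq:KT} still fails if the one-loop term of $\Seff$ is replaced by any equivariant one.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Send the triangle $W_3$ with decorations $y_1,y_2,y_3$ to the commutative product $y_1y_2y_3$, and send every other graph to zero. We check that this defines a linear map on $\fg$.

A symmetry of the triangle permutes the spokes and the opposite sides in the same way, so it preserves the orientation. An IHX relation containing a triangle comes from a triangle with one side contracted. Its terms are a graph with a double edge and two triangles. The two triangles differ by transposing the two remaining sides, so they cancel.

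The map sends $\fw_3$ to $(\sum_s\x_s)^3-\sum_s\x_s^3$, which is nonzero. Since the $\mu_n$ have distinct orders of vanishing at $u=0$, the right-hand side of \eqref{eq:main} is nonzero.

(2) The part with three ends of an equivariant one-loop term has the form $z^3w^3c$ with $c\in\fg$. One-loop graphs with fewer than three ends vanish. Since $H=0$, bracketing with a tree increases the number of ends. So the part of \eqref{eq:KT} with one loop and three ends would read
\[
d\bigl(u^3(1-u)^3\bigr)\,c+\frac{\zeta(3)}{3(2\pi i)^3}\,\mu_3(u)\,du\cdot\fw_3=0 .
\]
Integrating over $0\le u\le1$ gives $\fw_3=0$, contradicting (1).
\end{proof}

\begin{remark}\label{rem:check}
The failure can be checked without Proposition \ref{prop:key}, and independently of signs and normalizations. In the situation of (2), consider the triangle with spokes $0,1,1$. Its own integral vanishes by Proposition \ref{prop:loops}. Its coefficient on the left of \eqref{eq:KT} therefore comes only from $\delta T$, where $T$ is the tree with two internal vertices, each carrying legs $0$ and $1$. That coefficient is a nonzero multiple of $Z_T=\pm\kappa_3$. This agrees with the polylogarithm example recalled in \cite[\S2.3]{KT}, by which the Hodge correlator of the cyclic word $(1,1,0,0)$ is a nonzero multiple of $\zeta(3)$.

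The collisions responsible are those in cases (b) and (c) of Step 3. They are among the faces discarded in Cases (II-2) and (II-3) of the proof of \cite[Theorem 5.3.12]{KT}.
\end{remark}

\end{document}
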